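\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\hcap}{\operatorname{hcap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Laplacian random walks]
{Laplacian random walks and a conjecture of Lawler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplacian-$b$ random walk is a self-avoiding path whose steps are
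weighted by the $b$-th power of a discrete harmonic function. Lawler
conjectured that for $b>-1/2$ its scaling limit is $\SLE(\kappa)$ with
$\kappa=6/(2b+1)$. We show that this is false. On the square lattice, any
$\SLE(\kappa)$ limit must satisfy $(\kappa-6)^2\le Cb^2\kappa$ with an
absolute constant $C$, and this excludes the conjectured value for all $b$
close to $-1/2$. For every $b>-1/2$ other than $0$ and $1$, we construct a
periodic planar graph on which the formula fails, although the walk with
$b=1$ on the same graph converges to $\SLE(2)$. Both results follow from a
deterministic estimate: along an arbitrary lattice path, the squared jumps
of a discrete driving function add up to at most a constant times the
capacity of the path, plus an error of the order of the mesh.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The \emph{Laplacian random walk} was introduced by Lyklema, Evertsz and
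Pietronero \cite{LEP} in 1986 as a model of Laplacian growth without
branching. Given the path so far, one takes the discrete harmonic function
$h$ that equals $1$ at a target point and vanishes on the path and on the
rest of the boundary. The path then moves from its tip to a neighbor $y$
with probability proportional to $h(y)^b$.

For $b=1$ this is the loop-erased random walk \cite{La87}. It converges to
Schramm-Loewner evolution $\SLE(2)$ on the square lattice \cite{LSW}, and
more generally on planar graphs on which random walk converges to Brownian
motion \cite{YY}. For $b=0$ it is the smart kinetic walk, and simulations
point to $\SLE(6)$ \cite{Ke}. Hastings \cite{Ha} studied general exponents
by means of iterated conformal maps. In \cite{La06}, Lawler gave a heuristic
derivation of the scaling limit, which predicts convergence to $\SLE(\kappa)$
with
\begin{equation}\label{conj}
\kappa=\frac{6}{2b+1},\qquad b>-\frac12 .
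\end{equation}
The reason for the formula is that a change of target multiplies the weights
of the walk by the $b$-th power of a ratio of Poisson kernels, while the
corresponding power for $\SLE(\kappa)$ is $(6-\kappa)/(2\kappa)$. This
reasoning does not involve the lattice. We know of no earlier result that
proves or disproves \eqref{conj} on $\ZZ^2$ for any $b\ne1$.

Johansson and Sola \cite{JS} describe
localized random growth as a Loewner evolution whose driving function is a
jump process, with time measured by capacity. In their heat kernel model
$\SLE(\kappa)$ appears in the limit of small jumps, and $\kappa$ is
determined by the variance of the jumps per unit of capacity. A similar
quantity appears in our argument: a lattice can only supply a bounded
amount of jump variance per unit of capacity, and this restricts the possible
limits. The jumps are now far from independent, so in place of a limit
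theorem for L\'evy processes we use an information inequality of
Cram\'er-Rao type.

\subsection{Main results}
Section \ref{det} is deterministic. We consider a self-avoiding path in
$\ZZ^2$ and the ratio of the discrete Poisson kernels for two different
targets. The logarithm of this ratio at the tip plays the role of the driving
function. In Theorem \ref{jumps} we show that the sum of the squares of its
possible jumps is controlled by the half-plane capacity of the path. The
individual jumps are not controlled by the individual capacity increments,
because of lattice effects in narrow corridors. We compare them instead with
escape probabilities of random walks that are only weakly killed by the path,
see Proposition \ref{grad}.

In Section \ref{walk} we turn to the Laplacian-$b$ walk. Proposition
\ref{entropy} bounds the relative entropy of two walks with different
targets. We deduce in Theorem \ref{main} that convergence to $\SLE(\kappa)$
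is possible only if
\[
(\kappa-6)^2\le Cb^2\kappa ,
\]
where $C$ is an absolute constant. Hence \eqref{conj} is false on $\ZZ^2$
for all $b$ in an interval $(-1/2,b_0)$, see Corollary \ref{square}.
Finally, in Theorem \ref{graphs}, we show that for each $b>-1/2$ with
$b\ne0,1$ the formula fails on some doubly periodic planar graph that is
invariant under a quarter turn and a reflection. Thus $b=1$, and possibly
$b=0$, are the only exponents for which \eqref{conj} holds independently of
the lattice.

We do not compute $b_0$, and on $\ZZ^2$ itself we do not decide the
conjecture for positive $b$. We make no claim that a scaling limit exists
when $b\neq1$.

\section{Preliminaries}
The letters $c$ and $C$ denote positive constants, which are absolute unless
we say otherwise, and $\asymp$ means equality up to such constants.

\subsection{The Loewner equation and relative entropy}
The chordal Loewner equation in the upper half-plane $\HH$ is
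\[
\partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z .
\]
Its hulls $K_t$ have half-plane capacity $\hcap K_t=2t$, and
$W_t=\sqrt\kappa B_t$ gives $\SLE(\kappa)$ from $0$ to $\infty$; see
\cite{Labook}. By \cite{LLN}, every hull $K$ satisfies
\begin{equation}\label{hsiz}
\hcap K\asymp\operatorname{area}\bigcup_{z\in K}\{w:|w-z|\le\im z\}.
\end{equation}
Curves are considered modulo reparametrization, with the uniform metric. The
capacity of a curve in $\overline\HH$ starting at $0$ is that of the hull it
generates. By the Beurling estimate it is a continuous function of the curve.

The effect of a change of target is described in \cite{SW}.

\begin{lem}\label{SW}
Let $v\in\RR\setminus\{0\}$. Until it separates $v$ from $\infty$, chordal
$\SLE(\kappa)$ in $\HH$ from $0$ to $v$, parametrized by half-plane capacity,
has a driving function that satisfies
\[
dW_t=\sqrt\kappa\,dB_t+\frac{\kappa-6}{W_t-g_t(v)}\,dt .
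\]
\end{lem}

We write $\mathcal H(\mu\,|\,\nu)=\int\log(d\mu/d\nu)\,d\mu$ for relative
entropy. It obeys the chain rule, does not increase under measurable maps,
and is jointly lower semicontinuous for weak convergence on a Polish space
\cite{DE}.

\subsection{Discrete harmonic functions in a slit square}
We identify $\ZZ^2$ with $\ZZ+i\ZZ$ and put
$\Delta v(x)=\sum_{y\sim x}(v(y)-v(x))$. We use the discrete Harnack
inequality and difference estimates freely \cite{LL}. In particular, a locally
bounded sequence of discrete harmonic functions with mesh tending to $0$ has
a subsequence that converges, together with its difference quotients, to a
harmonic function.

Let $D=(-1,1)\times(0,2)$, with the two targets $w_1=2i$ and $w_2=1/2+2i$,
and let $n$ be a large even integer. A self-avoiding lattice path
$\gamma=(x_0,\dots,x_N)$ is \emph{admissible} if $x_0=0$, all its other
vertices lie in $nD$, and $|x_j|\le n/100$ for all $j$. We regard $\gamma$ as
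a polygonal curve and set
\[
\Omega=nD\setminus\gamma,\qquad U=\{x\in\ZZ^2:\im x>n\},\qquad
d(x)=\operatorname{dist}(x,\partial\Omega).
\]
Let $A$ be the set of vertices that can be joined to the center $ni$ by a
lattice path in $\Omega$. Let $h(x)$ and $k(x)$ be the probabilities that
simple random walk from $x$ leaves $\Omega$ at $nw_1$ and at $nw_2$,
respectively, divided by their values at $ni$. A vertex of $\Omega$ belongs to
$A$ exactly when these functions are positive there. On $A$ we define
\[
f=\frac kh,\qquad |\nabla f|(x)=\max\{|f(y)-f(x)|:y\in A,\ y\sim x\}.
\]
Since $k-\lambda h$ is harmonic for each constant $\lambda$, the ratio $f$
satisfies the maximum principle away from the targets. Moreover,
\begin{equation}\label{apriori}
c\le f\le C\quad\text{and}\quad d\,|\nabla f|\le C
\qquad\text{on }A\cap\{\im x\le n+1\}.
\end{equation}
Indeed, on the row $\im x=n+1$ both $h$ and $k$ are comparable to $n^{-1}$
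times the distance to the vertical sides, so the first bound follows from the
maximum principle. The second then follows from the difference estimate for
positive harmonic functions.

We need two results that hold uniformly over all simply connected domains
bounded by lattice edges. The first is \cite[Proposition 2.2]{LSW}.

\begin{lem}\label{LSW}
For all $\ee,\rho>0$ the following holds whenever $z\in A$ and $d(z)$ is
large enough in terms of $\ee$ and $\rho$. If $\vp:\Omega\to\HH$ is conformal,
with $\vp(z)=i$ and $\vp(nw_1)=\infty$, then
$|h(x)/h(z)-\im\vp(x)|<\ee$ for all vertices $x$ within hyperbolic distance
$\rho$ of $z$.
\end{lem}

For $x\in A$ and an integer $r\ge d(x)$, let $B(x,r)=x+[-r,r]^2$, and suppose
that this box does not meet $U$. Among the arcs of
$\Omega\cap\partial B(x,r)$ that separate $x$ from the targets, let $S(x,r)$
be the one nearest to the targets. Let $T(x,r)$ consist of the vertices of
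$A$ that lie on $S(x,r)$ or on the same side of it as $x$. By the maximum
principle, $f$ has the same oscillation on $T(x,r)$ as on $S(x,r)$.

\begin{lem}\label{BHP}
There is an absolute constant $\beta>0$ such that, if $d(x)\le r\le R$ and
$B(x,R)$ does not meet $U$, then
\[
\osc_{T(x,r)}f\le C(r/R)^\beta\osc_{T(x,R)}f .
\]
\end{lem}

This is the boundary Harnack principle of Chelkak and Wan
\cite[Section 3]{CW}, which rests on the cross-ratio estimates of \cite{Ch}.
It says that for two nonnegative harmonic functions in $T(x,R)$ that vanish on
$\partial\Omega$, the ratio varies on $T(x,r)$ by a factor of at most
$1+C(r/R)^\beta$ once $R/r$ is large. We have applied it to $h$ and
$k-(\min_{T(x,R)}f)h$.

We shall also use a simple consequence of planarity.

\begin{lem}\label{ring}
Any two neighbors $y,y'\in A$ of the tip $x_N$ are joined by a path with at
most six edges in $A\cap B(x_N,1)$. In particular $h(y)\le4^6h(y')$.
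\end{lem}
\begin{proof}
A simple path in $A$ from $y$ to $y'$, together with $x_N$, forms a Jordan
curve. The union of $(x_0,\dots,x_{N-1})$ and the complement of $nD$ is
connected, unbounded and disjoint from this curve, so it lies outside it.
Consider the faces at $x_N$ that lie inside the curve. There are at most three
of them, and their corners other than $x_N$ form the required path.
\end{proof}

\section{Jumps of the discrete driving function}\label{det}
In $\HH$, the ratio of the Poisson kernels with poles at $g_t(v)$ and at
$\infty$ is a multiple of $|z-g_t(v)|^{-2}$. Thus the values of $\log f$ at
the neighbors of the tip are discrete versions of the possible next values of
$-2\log|W_t-g_t(v)|$, up to a common additive constant.

Given an admissible path $\gamma=(x_0,\dots,x_N)$, we write $A_j,h_j,k_j,f_j$
for the objects associated with $(x_0,\dots,x_j)$, and we set
\[
\sigma_j=\osc\{\log f_j(y):y\in A_j,\ y\sim x_j\},
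\]
with $\sigma_j=0$ if there is no such $y$. The goal of this section is the
following estimate.

\begin{thm}\label{jumps}
Every admissible path satisfies
\[
\sum_{j=1}^N\sigma_j^2\le C\Big(\hcap(\gamma/n)+\frac1n\Big).
\]
\end{thm}

To see where the difficulty lies, suppose that the tip is at the end of a
corridor two vertices wide and $\ell$ vertices long. The two transversal modes
decay at rates $\lambda_1<\lambda_2$, where $\cosh\lambda_1=3/2$ and
$\cosh\lambda_2=5/2$. The harmonic measure of the tip is of order
$e^{-\lambda_1\ell}$, but the oscillation of $f$ may be as large as
$e^{-(\lambda_2-\lambda_1)\ell}$, and $\lambda_2-\lambda_1<\lambda_1$. We
therefore need a substitute for harmonic measure that decays slowly in narrow
corridors, and whose squares still add up to capacity.

\subsection{Weakly killed random walks}
Let $K$ consist of the vertices of $\gamma$ and the vertices outside
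$nD\cup U$. For $L\ge1$, run a simple random walk on all of $\ZZ^2$, and stop
it with probability $1/(1+4L^2)$ at each visit to $K\cup U$. Let $u_L(x)$ be
the probability that the walk from $x$ is stopped in $U$. Then
\begin{equation}\label{soft}
\Delta u_L=L^{-2}(\mathbf 1_{K\cup U}\,u_L-\mathbf 1_U).
\end{equation}
In particular, $u_L$ is superharmonic on $A$ and harmonic on $A\setminus U$.
We write $G_A$ for the Green function of simple random walk killed on leaving
$A$.

\begin{lem}\label{softlem}
There is an absolute constant $c_0>0$ such that the following hold.
\begin{enumerate}
\item[(a)] $u_L\ge c_0$ on $U$, and $c_0u_L\le u_{L'}$ whenever $L\le L'$.
\item[(b)] $|\log u_L(x)-\log u_L(y)|\le C|x-y|/L$ for all $x,y\in\ZZ^2$.
\item[(c)] If $1\le s\le L$ and $x\in A$, then
\[
\sum_{y\in A,\ s\le d(y)<2s}G_A(x,y)u_L(y)\le Cs^2u_L(x).
\]
\end{enumerate}
\end{lem}
\begin{proof}
A walk from $U$ spends on average at least half of its first $L^2$ steps in
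$U$, which gives the first part of (a). Outside $U$ we have
$\Delta u_{L'}\le L^{-2}\mathbf 1_Ku_{L'}$, so the second part follows from
the maximum principle.

By (a) and \eqref{soft}, $|\Delta u_L|\le CL^{-2}u_L$ on $\ZZ^2$. Let $P_t$ be
the heat semigroup of $\Delta$. It follows that $P_tu_L\le Cu_L$ for
$t\le2L^2+2$. For neighbors $x,y$ and any bounded $v$ we have the standard
estimate $|P_tv(x)-P_tv(y)|\le C(1+t)^{-1/2}P_{2t+2}|v|(x)$. Applying it to
\[
u_L=P_{L^2}u_L-\int_0^{L^2}P_t\Delta u_L\,dt
\]
gives $|u_L(x)-u_L(y)|\le Cu_L(x)/L$, and (b) follows.

For (c), consider the chain that moves from $x$ to $y\sim x$ with probability
$u_L(y)/(4u_L(x))$. It dies with the remaining probability, and also when it
leaves $A$. Its Green function is $G_A(x,y)u_L(y)/u_L(x)$. Since
$\CC\setminus\Omega$ is connected and unbounded, simple random walk from a
vertex with $d<2s$ has probability at least $c$ of leaving $A$ within $Cs^2$
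steps without moving farther than $10s$. By (b), $u_L$ changes by a bounded
factor over this distance. The chain therefore dies with probability at least
$c$ within $Cs^2$ steps of each visit to $\{s\le d<2s\}$, and the expected
number of such visits is at most $Cs^2$.
\end{proof}

\begin{lem}\label{energy}
Let $u_{L,j}$ be the function $u_L$ for the path $(x_0,\dots,x_j)$. Then
\[
\sum_{j=1}^Nu_{L,j}(x_j)^2\le CL^2\Big(\hcap(\gamma/n)+\frac Ln\Big).
\]
\end{lem}
\begin{proof}
We drop the index $L$ and write $K_j$ for the set $K$ at time $j$. Put
$H_j=-\Delta+L^{-2}\mathbf 1_{K_j\cup U}$, so that
$H_ju_j=L^{-2}\mathbf 1_U$. The set $K_j\cup U$ has finite complement, so
$H_j$ has a symmetric inverse with exponentially decaying kernel. For $i<j$ we
have $u_i-u_j=L^{-2}H_i^{-1}(\mathbf 1_{K_j\setminus K_i}u_j)\ge0$. Summing
over $U$ and using symmetry, we get
\[
\sum_U(u_i-u_j)=\sum_{K_j\setminus K_i}u_iu_j .
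\]
The left-hand side telescopes, and hence
\begin{equation}\label{tele}
\sum_{j=1}^Nu_j(x_j)^2\le\sum_{j=1}^Nu_{j-1}(x_j)u_j(x_j)
=\sum_{j=1}^Nu_0(x_j)u_N(x_j).
\end{equation}
The functional
\[
v\mapsto L^2\langle H_0v,v\rangle+\sum_{j=1}^N(u_0(x_j)-v(x_j))^2
\]
on $\ell^2(\ZZ^2)$ is minimized by $v=u_0-u_N$, and its minimum is the
right-hand side of \eqref{tele}. We test it with $v=\chi u_0$, where $\chi=1$
on $\gamma$ and $\chi$ has finite support outside $U$. Since $H_0u_0=0$ on
this support, summation by parts bounds \eqref{tele} by
\begin{equation}\label{ground}
L^2\sum_{\text{edges }xy}u_0(x)u_0(y)(\chi(x)-\chi(y))^2 .
\end{equation}
Comparison with the one-dimensional problem, in which the walk can be stopped
only on $\{\im x\le0\}$ before it reaches $U$, gives
$u_0(x)\le C(|\im x|+L)/n$.

We now cover $\gamma/n$ by finitely many disks centered on $\RR$, with radii
$s_i\in[cL/n,1/10]$, such that
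$\sum s_i^2\le C(\hcap(\gamma/n)+L/n)$. Here we may assume $L\le n/100$, since
otherwise a single cutoff at scale $n$ and the bound $u_0\le1$ suffice. The
points at height at least $L/n$ are covered by means of \eqref{hsiz} and the
Vitali covering lemma, and the remaining points by $O(n/L)$ disks of radius
$2L/n$. After scaling by $n$, let $\chi_i$ equal $1$ on the $i$-th disk,
vanish outside the doubled disk, and have Lipschitz constant $1/(ns_i)$. The
sum in \eqref{ground} is at most $Cs_i^2$ for $\chi_i$. It is therefore at
most $C\sum s_i^2$ for $\chi=\max_i\chi_i$.
\end{proof}

\subsection{Local estimates for the ratio of Poisson kernels}
Away from the boundary we shall control $|\nabla f|$ by a function that is
almost harmonic. Let $\delta_1v(x)=(v(x+1)-v(x-1))/2$ and
$\Delta_1v(x)=v(x+1)-2v(x)+v(x-1)$, and define $\delta_2$ and $\Delta_2$ in the
same way in the vertical direction. Put
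\[
\partial=\delta_1-i\delta_2,\qquad\bar\partial=\delta_1+i\delta_2,\qquad
\theta=\im\frac{\partial k}{\partial h}.
\]
Note that $\theta$ does not change if a real multiple of $h$ is subtracted
from $k$.

\begin{lem}\label{theta}
There is an absolute constant $d_0$ such that, if $z\in A$ and
$d=d(z)\ge d_0$, then $\theta$ is defined at $z$ and its neighbors, and
\[
|\theta(z)|\le Cd\,|\nabla f|(z),\qquad
|\Delta\theta(z)|\le Cd^{-4}\max_{|x-z|\le d/2}|f(x)-f(z)| .
\]
\end{lem}
\begin{proof}
Divide $h$ and $k$ by $h(z)$, and call the maximum $m$. Put
$p=\partial(k-f(z)h)$ and $q=\partial h$. By Lemma \ref{LSW}, the convergence
of difference quotients and Koebe's theorem, $|q|\ge c/d$ near $z$ if $d_0$ is
large. Since $|p(z)|\le C|\nabla f|(z)$, the first bound follows.

Near $z$, the differences of order $j$ of $q$ are $O(d^{-1-j})$, and those of
$p$ are $O(md^{-1-j})$. Hence those of $F=p/q$ are $O(md^{-j})$. A harmonic
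function $v$ satisfies $\bar\partial\partial v=(\Delta_1^2+\Delta_2^2)v/4$, so
\[
\bar\partial q=O(d^{-4}),\qquad\bar\partial p=O(md^{-4}).
\]
The product rule
\[
\delta_j(Fq)=F\delta_jq+q\delta_jF
+\tfrac12(\delta_jF\,\Delta_jq+\delta_jq\,\Delta_jF)
\]
now gives $q\bar\partial F=O(md^{-4})$, that is, $\bar\partial F=O(md^{-3})$.
Finally, $p$ and $q$ are harmonic, and so
\[
0=\Delta(Fq)=q\Delta F+\partial F\,\bar\partial q+\bar\partial F\,\partial q
+\tfrac12\sum_{j=1}^2\Delta_jF\,\Delta_jq=q\Delta F+O(md^{-5}).
\]
As $\theta=\im F$, this proves the second bound.
\end{proof}

\begin{lem}\label{bulk}
There are absolute constants $\rho\ge2$ and $d_1\ge d_0$ with the following
property. Let $z\in A$ and $d(z)\ge d_1$. Suppose that $v$ is positive and
harmonic, and that $d\,|\nabla f|\le v$, at all vertices of $A$ within
hyperbolic distance $\rho$ of $z$. Then
\[
d(z)|\nabla f|(z)\le2|\theta(z)|+\tfrac14v(z).
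\]
\end{lem}
\begin{proof}
If not, there is a sequence of counterexamples along which $\rho\to\infty$ and
$d(z)\to\infty$. Translate each domain by $-z$, scale it by $1/d(z)$, and let
$\vp$ be the map of Lemma \ref{LSW} in the new coordinates. By Koebe's theorem
we may assume that the maps $\vp^{-1}$ converge to a conformal map on $\HH$.
The discrete harmonic functions
\[
\frac{h}{h(z)},\qquad\frac{v}{v(z)},\qquad
\frac{h}{h(z)}\cdot\frac{f-f(z)}{v(z)}
\]
are bounded on compact subsets of its image, by Harnack's inequality and the
hypothesis. We pass to a subsequence along which they converge, and transport
the limits to $\HH$, with coordinate $Z=X+iY$. By Lemma \ref{LSW} the first
limit is $Y$. Call the other two $\tilde v$ and $\psi=Y\tilde f$. Then
$\tilde v$ is positive and harmonic, $\psi$ is harmonic, $\tilde f(i)=0$, and
\begin{equation}\label{limit}
Y|\nabla\tilde f|\le C\tilde v .
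\end{equation}

By the Herglotz representation, $\tilde v\le C(1+|Z|^2)/Y$, and the integrals
$\int_{-R}^R\tilde v\,dX$ are bounded for $Y\le1$, for each $R$. Integrating
\eqref{limit} vertically, we find that
\[
\int_{-R}^R|\psi|\,dX=O\big(Y\log(1/Y)\big)\qquad\text{as }Y\to0,
\]
and that $|\psi|$ is bounded by a polynomial in $|Z|$. By reflection and
Liouville's theorem, $\psi$ is the imaginary part of a real polynomial in $Z$.
Thus $\tilde f$ is a polynomial in $X$ and $Y^2$. By \eqref{limit} its
gradient is bounded on $\{Y\ge\max(1,|X|)\}$, so its degree is at most one.
Hence $\tilde f=\alpha X$ and $\psi=\alpha XY$ for some $\alpha\in\RR$.

The ratio of the complex gradients of $\psi$ and $Y$ is $\alpha Z$, and such
ratios are conformally invariant. It follows that $\theta(z)/v(z)\to\alpha$.
On the other hand $|\vp'(0)|\le2$ by the Schwarz lemma, so
$\limsup d(z)|\nabla f|(z)/v(z)\le2|\alpha|$. This is a contradiction.
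\end{proof}

Near the boundary, a bound on $d\,|\nabla f|$ by a constant improves itself.

\begin{lem}\label{layer}
For all $\ee>0$ and $s\ge1$ there is an $R=R(\ee,s)$ with the following
property. If $x\in A$, $d(x)\le s$, the box $B(x,R)$ does not meet $U$, and
$d\,|\nabla f|\le M$ on $A\cap B(x,R)$, then $d(x)|\nabla f|(x)\le\ee M$.
\end{lem}
\begin{proof}
Write $\omega(r)=\osc_{T(x,r)}f$ for $s\le r\le R$. The arc $S(x,r)$ has at
most $8r$ edges, so
\begin{equation}\label{crude}
\omega(r)\le8rM .
\end{equation}
We claim that for all large $r$ with $s\le r\le R/4$,
\begin{equation}\label{rec}
\omega(r)\le CM+\tfrac1{16}\,\omega(4r).
\end{equation}

Let $\delta<1/10$ be a small absolute constant, and assume that
$\delta r\ge1$. Call the two arcs of $\partial\Omega$ that lead from the ends
of $S(x,r)$ to the targets the left and the right arc. List in order the
vertices of $S(x,2r)$ at which $d\le\delta r$, and join each of them to
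$\partial\Omega$ by a lattice path of length at most $2\delta r$. For the first
and the last vertex we use the terminal edges of $S(x,2r)$, one of which ends
on the left arc and the other on the right arc. None of these short paths meets
$S(x,r)$, so each of them ends on one of the two arcs. Hence there are
consecutive listed vertices $y,y'$ whose paths end on different arcs. (If
$S(x,2r)$ has only one vertex, we list it twice.) These two paths and the part
of $S(x,2r)$ between $y$ and $y'$ separate $S(x,r)$ from the targets. By the
maximum principle, $\omega(r)$ is at most the oscillation of $f$ on their union.

Between $y$ and $y'$ we have $d>\delta r$, so this part contributes at most
$CM/\delta$. The short path from $y$ lies in $T(y,\lceil3\delta r\rceil)$.
Moreover $T(y,r)\subset T(x,4r)$, since $y\in T(x,4r)$ and
$B(y,r)\subset B(x,3r)$. By Lemma \ref{BHP} this path contributes at most
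$C\delta^\beta\omega(4r)$, and the same holds for $y'$. Choosing $\delta$
small, we obtain \eqref{rec}.

Now let $r=4^m$ and $R=r^2$ with $m$ large. Iterating \eqref{rec} $m$ times
and using \eqref{crude} gives $\omega(r)\le CM$. By Lemma \ref{BHP},
\[
d(x)|\nabla f|(x)\le s\,\omega(\lceil s\rceil+1)\le Cs(s/r)^\beta M,
\]
which is at most $\ee M$ if $m$ is large enough.
\end{proof}

\subsection{A gradient estimate and the capacity bound}
Let $L_0$ be a power of $2$, to be chosen below, and assume that $n\ge L_0$. We
put
\begin{equation}\label{udef}
u=\sum_{L}(L_0/L)^{7/4}u_L ,
\end{equation}
where $L$ runs over the powers of $2$ in $[L_0,2n]$. The function $u$ is
superharmonic on $A$ and harmonic on $A\setminus U$, and $u\ge c_0$ on $U$.

We first record that, for $2\le d_*\le L_0$ and $x\in A$,
\begin{equation}\label{green}
\sum_{y\in A,\ d(y)\ge d_*}G_A(x,y)\,d(y)^{-4}u(y)\le Cd_*^{-2}u(x),
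\end{equation}
with $C$ independent of $L_0$. To see this, split the sum according to the
power $s$ of $2$ for which $s\le d(y)<2s$, so that $d_*/2\le s\le n$. By parts
(a) and (c) of Lemma \ref{softlem}, the sum is at most
\[
C\sum_L(L_0/L)^{7/4}\sum_ss^{-2}u_{\max(L,s)}(x).
\]
The terms with $s\le L$ contribute at most $Cd_*^{-2}u(x)$. The others
contribute at most $C\sum_{s>L_0}s^{-2}u_s(x)$, and this is at most
$CL_0^{-2}u(x)$ because $s^{-2}\le L_0^{-2}(L_0/s)^{7/4}$.

\begin{prop}\label{grad}
There is an absolute constant $L_0$ such that $d\,|\nabla f|\le Cu$ on
$A\setminus U$, for every admissible path.
\end{prop}
\begin{proof}
Let $\rho$ and $d_1$ be as in Lemma \ref{bulk}. Suppose that $d(z)$ is large
and that the hyperbolic ball of radius $\rho$ about $z$ meets $U$. By Koebe's
theorem, $z$ is then joined to $U$ by a chain of boundedly many disks in
$\Omega$ with radii comparable to $d(z)$. Simple random walk from $z$
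therefore reaches $U$ before leaving $A$ with probability at least $c$. Since
$u$ is superharmonic, we get $u(z)\ge\eta$, where $\eta\in(0,c_0/2)$ is an
absolute constant that does not depend on $L_0$.

We shall choose a small $\ee$ and a large $d_*>d_1+1$, again independently of
$L_0$. Given these, let $R=R(\ee/2,d_*)$ be as in Lemma \ref{layer}. By Lemma
\ref{softlem}(b), we can then take $L_0\ge d_*$ so large that $u$ varies by a
factor of at most $2$ on every box $B(x,R)$. Set
\[
Q=\max_{A\setminus U}\frac{d\,|\nabla f|}{u},\qquad
V=\{x\in A:d(x)\ge d_*,\ u(x)<\eta\}.
\]

Consider first a vertex $x\in A\setminus V$ with $\im x\le n+1$. If
$u(x)\ge\eta$, then $d\,|\nabla f|\le Cu$ at $x$ by \eqref{apriori}. Otherwise
$d(x)<d_*$, and $u<2\eta<c_0$ on $B(x,R)$, so that this box does not meet $U$.
Lemma \ref{layer} then applies with $M=2Qu(x)$. In both cases,
\begin{equation}\label{outside}
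d(x)|\nabla f|(x)\le(C+\ee Q)u(x).
\end{equation}

Next, let $z\in V$. The hyperbolic ball of radius $\rho$ about $z$ does not meet
$U$, and it contains the disk $|x-z|\le d(z)/2$. By the definition of $Q$ and
Harnack's inequality, $f$ oscillates by at most $CQu(z)$ on this disk. Lemma
\ref{theta} now gives $|\Delta\theta|\le CQd^{-4}u$ on $V$. By the same lemma
and \eqref{outside}, we have $|\theta|\le C(1+\ee Q)u$ at the vertices outside
$V$ that are adjacent to $V$. We write $\theta$ on $V$ as the harmonic
extension of these boundary values plus a Green potential. Using that $u$ is
superharmonic, and \eqref{green}, we obtain
\[
|\theta|\le C(1+\ee Q+d_*^{-2}Q)\,u\qquad\text{on }V.
\]
Lemma \ref{bulk}, applied with $v=Qu$, turns this into
\begin{equation}\label{inside}
d\,|\nabla f|\le\big(C+(C\ee+Cd_*^{-2}+\tfrac14)Q\big)u\qquad\text{on }V.
\end{equation}
The constants in \eqref{outside} and \eqref{inside} do not depend on $\ee$,
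$d_*$ or $L_0$. For $\ee$ small and $d_*$ large, the two estimates give
$Q\le C+Q/2$. Since $A$ is finite, so is $Q$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jumps}]
We may assume that $n\ge L_0$. We apply Proposition \ref{grad} to the path
$(x_0,\dots,x_j)$. Together with Lemma \ref{ring}, \eqref{apriori} and Lemma
\ref{softlem}(b), it shows that
\[
\sigma_j\le C\sum_LL^{-7/4}u_{L,j}(x_j).
\]
By Minkowski's inequality and Lemma \ref{energy},
\[
\Big(\sum_{j=1}^N\sigma_j^2\Big)^{1/2}
\le C\sum_LL^{-3/4}\Big(\hcap(\gamma/n)^{1/2}+L^{1/2}n^{-1/2}\Big).
\]
Since $L$ runs over powers of $2$, both series are bounded by absolute
constants.
\end{proof}

\section{Scaling limits of the Laplacian-$b$ walk}\label{walk}
It costs nothing to allow weights in the definition of the walk. Fix $b\in\RR$
and positive numbers $a(x,y)$, indexed by the ordered pairs of neighbors in
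$\ZZ^2$. The walk in $nD$ with target $nw_1$ starts at $x_0=0$. Given
$(x_0,\dots,x_j)$, it moves to $y\sim x_j$ with probability proportional to
\begin{equation}\label{rule}
a(x_j,y)\,h_j(y)^b ,
\end{equation}
where $0^b=0$ for every $b$. Here $h_j(y)$ is, up to normalization, the
probability that simple random walk from $y$ hits $nw_1$ before it hits the
path or the rest of $\partial(nD)$. The walk with target $nw_2$ is defined in
the same way, with $k_j$ in place of $h_j$. The Laplacian-$b$ walk on $\ZZ^2$ is
the case $a\equiv1$.

We say that the walk \emph{converges to} $\SLE(\kappa)$ if there is a sequence
of even $n\to\infty$ along which, for both $i=1$ and $i=2$, the walk with
target $nw_i$, scaled by $1/n$, converges in law to chordal $\SLE(\kappa)$ in
$D$ from $0$ to $w_i$. This is less than the conjecture asserts, since we use
only one domain and two targets.

\subsection{Dependence on the target}
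Fix $r\in(0,1/100)$, and let $n$ be large. Let $\PP^i_n$ be the law of the
rescaled walk with target $w_i$, stopped when it first reaches the circle
$|z|=r$, and write $\Gamma$ for the stopped curve. We call the walk
\emph{$\delta$-predictable} if, after every admissible path that it can take,
some neighbor of the tip is chosen with probability at least $1-\delta$.

\begin{prop}\label{entropy}
For all $b$ and all weights,
\[
\mathcal H(\PP_n^1\,|\,\PP_n^2)\le Cb^2\Big(\EE_n^1[\hcap\Gamma]+\frac1n\Big).
\]
If the walk is $\delta$-predictable, then $Cb^2$ can be replaced by
$C_b\delta$, where $C_b$ depends only on $b$.
\end{prop}
\begin{proof}
Given $(x_0,\dots,x_j)$, both walks choose among the neighbors of $x_j$ in $A_j$.
Let $p^1$ and $p^2$ be the two distributions, and let $y_*$ be a most likely
choice under $p^1$. By \eqref{rule}, $p^2$ is proportional to $e^\xi p^1$,
where
\[
\xi(y)=b\log\frac{f_j(y)}{f_j(y_*)} .
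\]
The oscillation of $\xi$ is $|b|\sigma_j$. With expectations taken under $p^1$,
Hoeffding's lemma gives
\[
\mathcal H(p^1\,|\,p^2)=\log\EE[e^\xi]-\EE[\xi]\le b^2\sigma_j^2/8 .
\]
In the predictable case, $\xi=0$ with probability at least $1-\delta$. Since
$\sigma_j\le C$ by \eqref{apriori}, we then have
\[
\mathcal H(p^1\,|\,p^2)\le\EE[e^\xi-1-\xi]\le C_b\,\delta\,\sigma_j^2 .
\]
The first step is deterministic. If $N$ is the first index with $|x_N|\ge rn$,
the chain rule bounds $\mathcal H(\PP_n^1\,|\,\PP_n^2)$ by the expected sum of
these terms over $1\le j<N$. It remains to apply Theorem \ref{jumps} to the
path $(x_0,\dots,x_{N-1})$, which is admissible and contained in $n\Gamma$.
\end{proof}

By lower semicontinuity, and by exchanging the roles of the targets in the
proof, any joint subsequential limits of $\PP^1_n$ and $\PP^2_n$ are mutually
absolutely continuous. We now compare the bound with the exact cost of changing
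the target of $\SLE(\kappa)$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, if the walk \eqref{rule} converges
to $\SLE(\kappa)$ for some $\kappa>0$, then
\[
(\kappa-6)^2\le Cb^2\kappa .
\]
If the walk is also $\delta$-predictable, then
$(\kappa-6)^2\le C_b\,\delta\,\kappa$, where $C_b$ depends only on $b$.
\end{thm}
\begin{proof}
For all but countably many $r$, the operation of stopping a curve at $|z|=r$ is
almost surely continuous under both limit laws. Fix such an $r<1/100$. Then
$\PP_n^i$ converges to the law $\PP^i$ of the stopped $\SLE(\kappa)$ with target
$w_i$. The capacity of the stopped curve is bounded and continuous, so
Proposition \ref{entropy} and lower semicontinuity yield
\begin{equation}\label{upper}
\mathcal H(\PP^1\,|\,\PP^2)\le Cb^2\,\EE^1[\hcap\Gamma].
\end{equation}

Fix a conformal map $\Phi:D\to\HH$ with $\Phi(0)=0$ and $\Phi(w_1)=\infty$, and
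put $v=\Phi(w_2)$. Let $W$ be the driving function of $\Phi(\Gamma)$, which is
defined up to the stopping time $\tau=\frac12\hcap\Phi(\Gamma)$. The hull of
$\Phi(\Gamma)$ stays in the image of $\{|z|\le1/100\}\cap\overline D$, a fixed
compact set that does not contain $v$. Hence $\tau\le C$, and
$c\le|W_t-g_t(v)|\le C$ for $t\le\tau$, with constants that do not depend on
$\kappa$. Under $\PP^1$ we have $W=\sqrt\kappa B$, while under $\PP^2$ the
process $W$ has the drift given in Lemma \ref{SW}. By Girsanov's theorem,
\[
\mathcal H(\PP^1\,|\,\PP^2)
=\frac{(\kappa-6)^2}{2\kappa}\,\EE^1\int_0^\tau\frac{dt}{(W_t-g_t(v))^2}
\ge c\,\frac{(\kappa-6)^2}{\kappa}\,\EE^1[\tau].
\]
The map $\Phi$ extends conformally across the bottom side of $D$, so
$\tau\asymp\hcap\Gamma$ by \eqref{hsiz}. Since $\tau>0$ almost surely, we may
compare with \eqref{upper} and cancel $\EE^1[\hcap\Gamma]$. This proves the
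first assertion. The second is proved in the same way, using the second bound
of Proposition \ref{entropy}.
\end{proof}

\begin{cor}\label{square}
There is a number $b_0\in(-1/2,0)$ such that, for $-1/2<b<b_0$, the
Laplacian-$b$ walk on $\ZZ^2$ does not converge to $\SLE(6/(2b+1))$.
\end{cor}
\begin{proof}
If $\kappa=6/(2b+1)$, then $6-\kappa=2b\kappa$. For $b\ne0$, the inequality of
Theorem \ref{main} therefore reads $4\kappa\le C$. But $\kappa\to\infty$ as $b$
decreases to $-1/2$.
\end{proof}

\subsection{Other lattices}
The Laplacian-$b$ walk, without weights, makes sense on any locally finite
graph. We now show that when $b\ne1$, weights can be produced by changing the
graph in a way that simple random walk does not detect.

Given integers $m(x,y)\ge2$, indexed by the ordered pairs of neighbors in
$\ZZ^2$, we construct a simple planar graph $\mathcal G$ as follows. Place a new
vertex at the midpoint of each edge $xy$. Then replace the half-edge from $x$
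to this midpoint by $m(x,y)$ parallel strands, each a path with $m(x,y)$ edges.
Each bundle of strands has effective conductance $1$. Hence simple random walk
on $\mathcal G$, observed at its successive distinct positions in $\ZZ^2$, is
simple random walk on $\ZZ^2$. We approximate $D$ by the part of $\mathcal G$
that comes from the edges of $\ZZ^2$ meeting $nD$, and we keep the starting
point, the targets and the notion of convergence used above.

\begin{thm}\label{graphs}
Let $b\ne1$ and $\ee>0$. There is a doubly periodic planar graph $\mathcal G$ of
bounded degree, invariant under a quarter turn and a reflection, with the
following properties.
\begin{enumerate}
\item[(a)] The Laplacian-$1$ walk on $\mathcal G$, observed on $\ZZ^2$, is the
loop-erased random walk on $\ZZ^2$.
\item[(b)] If the Laplacian-$b$ walk on $\mathcal G$ converges to $\SLE(\kappa)$
for some $\kappa>0$, then $|\kappa-6|<\ee$.
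\end{enumerate}
In particular, for each $b>-1/2$ with $b\ne0,1$, there is such a graph on which
\eqref{conj} is false.
\end{thm}
\begin{proof}
Suppose that the Laplacian-$b$ walk on $\mathcal G$ has just arrived at
$x_j\in\ZZ^2$, and that $x_0,\dots,x_j$ are the vertices of $\ZZ^2$ it has
visited. Its harmonic function equals $h_j$ on $\ZZ^2$ and is linear along each
strand. At the first vertex of a strand that leads from $x_j$ towards $y$, it
takes the value $h_j(y)/(2m(x_j,y))$. The total weight of these strands is
therefore
\[
2^{-b}\,m(x_j,y)^{1-b}\,h_j(y)^b .
\]
Once the walk has entered one of them, it must follow it to the midpoint. The
harmonic function then vanishes on the strands that lead back to $x_j$, so the
walk continues to $y$. By induction, the walk observed on $\ZZ^2$ is the walk
\eqref{rule} with $a=m^{1-b}$. The two curves stay within a bounded distance
of each other, so they have the same scaling limits. For $b=1$ we have
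$a\equiv1$, which proves (a).

The reflection in the line $\operatorname{Re}z=1/2$ and the quarter turn about
$(3+3i)/2$ generate a group of symmetries of $\ZZ^2$. It consists of the
products of reflections in the sides of $[1/2,5/2]^2$ and rotations of this
square. It thus contains a lattice of translations and acts simply transitively
on $\ZZ^2$. Let $M$ be a large integer. We assign the values $M,M^2,M^3,M^4$ to
the four pairs $(0,y)$, and extend $m$ by invariance. The graph $\mathcal G$
then has the stated symmetries.

At each vertex, any two of the four weights $a(x,y)$ differ by a factor of at
least $M^{|1-b|}$. By Lemma \ref{ring}, the positive values of $h_j$ at the
neighbors of the tip differ by a factor of at most $4^6$, and the same is true
of $k_j$. So the walk is $\delta$-predictable with
\[
\delta=3\cdot4^{6|b|}M^{-|1-b|}.
\]
By Theorem \ref{main}, any $\SLE(\kappa)$ limit satisfies
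$(\kappa-6)^2\le C_b\delta\kappa$. If $M$ is large, this forces
$|\kappa-6|<\ee$, which is (b). The last assertion follows since
$6/(2b+1)\ne6$ when $b\ne0$.
\end{proof}

\begin{rem}
Theorem \ref{graphs} includes the exponent $b=5/8$, for which \eqref{conj}
predicts $\SLE(8/3)$, the conjectured scaling limit of the self-avoiding walk.
\end{rem}

\begin{rem}
The proof shows where the heuristic behind \eqref{conj} breaks down. A change
of target can affect the walk only through its random choices. To react as
strongly as $\SLE(6/(2b+1))$ does, the walk needs these choices to have a
variance of order at least $6/(2b+1)$ per unit of capacity. Whether they do is
decided at the scale of the lattice.
\end{rem}

\end{document}
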